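\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gs}{\mathbb{G}_{\mathrm a}^{\sharp}}
\newcommand{\Mm}{\mathbb{M}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
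\newcommand{\Rbar}{\overline{\mathcal{R}}}
\newcommand{\ZpP}{\mathbb{Z}_p^{\triangle}}
\newcommand{\ZpN}{\mathbb{Z}_p^{\mathcal N}}
\newcommand{\ZpSyn}{\mathbb{Z}_p^{\mathrm{Syn}}}
\newcommand{\RingStk}{\mathrm{RingStk}}
\newcommand{\AlgStk}{A\text{-}\mathrm{AlgStk}}

\title{Syntomification and ring stacks via ghost components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahoti and Manam proved that the syntomification of a ring $A$ is a full
substack of the stack of $A$-algebra stacks, and that membership in it depends
only on the multiplicative monoid. We give a short proof of both statements.
It rests on a mapping property of the Witt ring scheme, which we obtain from
one ghost component and descent along Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In the work of Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL,Bh}, prismatic
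cohomology and its specializations are encoded by a family of ring stacks
$W/M$, parametrized by the syntomification $\ZpSyn$. Drinfeld asked whether
$\ZpSyn$ is the moduli stack of these ring stacks
\cite[Question 8.3.6]{Dr}. Lahoti and Manam showed that it is, and that the
members of the family can be recognized from their multiplication alone. This
paper gives a simpler proof of their theorem.

\begin{introtheorem}[Theorem \ref{main}; Lahoti--Manam \cite{LM}]
\label{intromain}
Let $A$ be a ring. The map $A^\Syn \to \AlgStk$ is fully faithful as a map of
stacks of categories. An $A$-algebra stack over a $p$-nilpotent ring belongs to
its essential image exactly when its multiplicative monoid stack is locally
that of a point of $\ZpSyn$.
\end{introtheorem}

We deduce both assertions from the following statement, which does not mention
prisms. Here $\Mm$ denotes the affine line under multiplication.

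\begin{introtheorem}[Propositions \ref{unique} and \ref{exist}]
\label{introW}
Let $\cR$ be a ring stack with affine diagonal over a $p$-nilpotent ring, and
suppose that $p$ is nilpotent in $\pi_0\cR$. A map of commutative monoid stacks
$\tau\colon \Mm \to \cR$ extends along the Teichm\"uller map to a ring map
$W \to \cR$ if and only if $x \mapsto \tau(x)^q \in \pi_0(\cR)/p$ is additive
for some power $q$ of $p$. This ring map is unique.
\end{introtheorem}

In \cite{LM}, the map out of $W$ is built by way of the perfection of $W$ and
the rational and big Witt vectors. That construction uses the Breen--Deligne
resolution, affine stacks, and a descendability theorem for derived divided
powers. The kernel of the map is then identified through a theory of passable
modules and polyfiltered Cartier--Witt divisors, and full faithfulness relies
in addition on \cite[Theorem 8.4.7]{Dr}. We need none of these tools, and we
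use no result of \cite{LM}.

Our argument runs as follows. A high ghost component
$W_{r+1}(\cR) \to \cR$ has vanishing differential, so it kills automorphisms.
It even factors through the Witt vectors of $\pi_0(\cR)/p$, which is an
ordinary sheaf of rings. This extends $x \mapsto \tau(x^{p^j})$ to a ring map
for large $j$, with no coherence data to construct. We then remove the surplus
Frobenii one at a time, by looking at the functions of weight $1$ on the
kernel. In the situation of Theorem \ref{intromain}, the equation $\tau(a) = p$
can be solved locally. The distinguished Witt vector $p - [a]$ then yields a
filtered Cartier--Witt divisor mapping to the kernel, and Nakayama's lemma
shows that this map is an isomorphism.

Section \ref{sec:W} contains three lemmas on weights. Section \ref{sec:prism}
describes filtered Cartier--Witt divisors in coordinates and gives a criterion
for recognizing them. We prove Theorem \ref{introW} in Section
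\ref{sec:monoid} and Theorem \ref{intromain} in Section \ref{sec:main}. We do
not discuss the de Rham, \'etale and Betti analogues given in \cite{LM}.

\subsection*{Acknowledgments}
The plan of extending the Teichm\"uller map to $W$ and studying the kernel
through its grading comes from \cite{LM}, where the idea of reducing from Witt
vectors to $\Mm$ is credited to Lurie. Several devices below also appear
there: restricting a quasi-ideal along the Teichm\"uller map, locating $\Gs$ by
means of weight $1$, the uniqueness of the addition on $\Mm$, and the Zariski
localization along $t$ followed by Nakayama's lemma. That full faithfulness
follows from a rigidity property of maps out of (perfected) Witt vectors is due
to Lahoti--Manam and, as they report, independently to Mathew. Earlier,
Mondal used gradings on module schemes in a similar way \cite{Mo}, and
Li--Mondal studied the endomorphisms of $W/p$ \cite{LiM}. Lemma \ref{ghost}
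adapts to stacks the classical description of Fontaine's map $\theta$ by ghost
components, for which see e.g.\ \cite[\S 3]{DK}.

\subsection*{Conventions}
Rings are commutative, and $R$ is a base ring in which the prime $p$ is
nilpotent. Sheaves, surjections and the word ``locally'' refer to the fpqc
topology. A ring stack is an accessible sheaf of animated rings, $\pi_i\cR$ are
its homotopy sheaves, and $\Map$ denotes the anima of ring maps. Monoid stacks
are commutative in the $\mathbb{E}_\infty$ sense, and $\Mm(\cR)$ is the
multiplicative monoid of $\cR$. An equivalence of abelian (strictly
commutative) monoid stacks is in particular an equivalence of monoid stacks.
As in \cite{Dr}, a \emph{c-stack} is a stack of categories.

We write $W$ for the $p$-typical Witt ring scheme over $R$, with coordinate
ring $R[x_0,x_1,\dots]$, and $w_i$ for the coordinates of a Witt vector $w$.
Let $\gh_r = \sum_{i \le r} p^i x_i^{p^{r-i}}$, and let
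$\Delta\colon W \to W_{r+1}(W)$ be the usual ring map with
$\gh_i \circ \Delta = F^i$ for $i \le r$. We use that $F\colon W \to W$ is
faithfully flat and that its kernel is the divided power group
$\Gs = \Spec \bigoplus_i R\,\gamma_i(x_0)$, on which $w \in W$ acts as scaling
by $w_0$; see \cite[\S 3, especially Lemma 3.2.6]{Dr}. Finally, the binomial
theorem gives:
\begin{equation}\tag{$*$}\label{star}
\text{if $p$ and $a-b$ are nilpotent, then $a^q = b^q$ for all large powers
$q$ of $p$.}
\end{equation}

\section{\texorpdfstring{$W$}{W}-module schemes}
\label{sec:W}

We first determine when a ring map out of $W$ factors through Frobenius.

\begin{recollection}\label{quasi}
A \emph{quasi-ideal} is a sheaf of $W$-modules $N$ with a linear map
$d\colon N \to W$ such that $d(n)n' = d(n')n$. Maps of quasi-ideals are linear
maps over $W$. The quotient $W/N$ is a ring stack. A ring map
$\theta\colon W \to \cR$ to a $1$-truncated ring stack has a kernel
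$\ker\theta$, the quasi-ideal of pairs $(w,\ \theta(0) \simeq \theta(w))$.
Factorizations of $\theta$ through $W/N$ are the same as maps
$N \to \ker\theta$, and $W/\ker\theta \simeq \cR$ if $\theta$ is surjective.
This is the dictionary between quasi-ideals and groupoids in rings
\cite[\S 3]{DrRing}, applied to the \v{C}ech nerve of $\theta$.

Let $F_*$ be restriction of scalars along $F$, and put
$F^{-1}N = W \times_{F_*W} F_*N$. Then
$\ker(\theta F) = F^{-1}\ker\theta$, and $F$ induces $W/F^{-1}N \simeq W/N$. By
descent along $F$, the sheaf $N$ is an affine scheme, resp.\ a flat affine
scheme, if and only if $F^{-1}N$ is.
\end{recollection}

Let $N$ be an affine $W$-module scheme. The Teichm\"uller action of $\Mm$ makes
$\cO(N) = \bigoplus_{i \ge 0} \cO(N)_i$ a graded Hopf algebra, and
$\cO(N)_0 = R$ because $[0] = 0$. The function $x_i$ on $W$ has weight $p^i$,
and $F_*$ multiplies weights by $p$. If $N$ is a quasi-ideal, we put
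\[ t_N = d^*x_0 \in \cO(N)_1 . \]

\begin{lemma}\label{exp}
Let $N$ be an affine $W$-module scheme. Restriction to weight $1$ is a
bijection from $\Mm$-equivariant homomorphisms $\Gs \to N$ to linear forms
$\cO(N)_1 \to R$. Every such homomorphism is $W$-linear. In particular, the
equivariant endomorphisms of $\Gs$ are the scalars, and
$\Hom_W(\Gs, F_*N) = 0$.
\end{lemma}

\begin{proof}
A graded linear map $\cO(N) \to \cO(\Gs)$ has the form
$f \mapsto \sum_i D_i(f)\gamma_i(x_0)$, where $D_i$ is a linear form supported
in weight $i$. It is a coalgebra map if and only if each $D_i$ is the $i$th
convolution power of $D_1$. Any $D_1$ is a derivation at the origin, as
$\cO(N)_0 = R$. Its convolution powers therefore satisfy the Leibniz rule
$D_k(fg) = \sum_i \binom{k}{i} D_i(f) D_{k-i}(g)$, which says that the
coalgebra map is an algebra map. This gives the bijection.

For $f \in \cO(N)_1$, the function $f(wn)$ on $W \times N$ has weight $1$ in
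$w$ and equals $f(n)$ at $w = 1$, so $f(wn) = w_0 f(n)$. Hence, if
$e\colon \Gs \to N$ is equivariant and $w$ is a point of $W$ over an
$R$-algebra, then $we$ and $ew$ agree in weight $1$. By the bijection they are
equal.
\end{proof}

\begin{lemma}\label{frob}
Let $\theta\colon W \to \cR$ be a ring map to a $1$-truncated ring stack, with
affine kernel $N$. The anima of factorizations $\theta \simeq \theta' F$ is
contractible if $t_N$ is a basis of $\cO(N)_1$, and empty otherwise. In
particular, an affine quasi-ideal $N$ has the form $F^{-1}K$ if and only if
$t_N$ is a basis, and then $K$ is unique.
\end{lemma}

\begin{proof}
Since $F$ is the quotient by $\Gs$, factorizations are maps of quasi-ideals
$\Gs \to N$. By Lemma \ref{exp}, these are the linear forms on $\cO(N)_1$
sending $t_N$ to $1$. There is exactly one if $t_N$ is a basis. Conversely, if
$N = F^{-1}K$, then $\cO(N) = \cO(W) \otimes_{\cO(F_*W)} \cO(F_*K)$ has weight
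$1$ part $Rx_0$. For the last assertion, take $\theta\colon W \to W/N$; then
$K = \ker\theta'$.
\end{proof}

\begin{lemma}\label{mup}
Every group homomorphism from $\mu_p$ to an affine $W$-module scheme $N$ is
trivial.
\end{lemma}

\begin{proof}
Let $i > 0$. If the map $\cO(N) \to R[z]/(z^p-1)$ kills the weights strictly
between $0$ and $i$, then it sends $\cO(N)_i$ to primitive elements. The target
has a basis of grouplike elements, so its only primitive element is $0$. By
induction, all positive weights are killed.
\end{proof}

\section{Prismatization}
\label{sec:prism}

We recall the definitions from \cite{Dr} and \cite[Chapters 5--6]{Bh}, and then
put them in coordinates.

\begin{recollection}\label{syn}
A Witt vector $\xi$ is \emph{distinguished} if $\xi_0$ is nilpotent and $\xi_1$
is a unit. Reducing modulo $p$ shows that $\xi$ is distinguished if and only if
$F\xi$ is. A \emph{Cartier--Witt divisor} is a quasi-ideal locally of the form
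$\xi\colon W \to W$ with $\xi$ distinguished. Every map between two of these is
invertible, and they form a stack $\ZpP$. A \emph{filtered Cartier--Witt
divisor} is a quasi-ideal $M$ which locally sits in an exact sequence
\[ 0 \to \Gs \to M \to F_*M' \to 0
   \qquad\text{over}\qquad 0 \to \Gs \to W \to F_*W \to 0, \]
with $M'$ a Cartier--Witt divisor. These form a c-stack $\ZpN$. By Lemma
\ref{exp}, for every affine quasi-ideal $N$ we have a bijection of sets of maps
of quasi-ideals
\begin{equation}\label{adj}
\Hom(M, F^{-1}N) = \Hom(M', N).
\end{equation}
Thus $M'$ is globally defined and functorial, and there is a natural map
$\eta\colon M \to F^{-1}M'$.

There are two maps $\ZpP \to \ZpN$, namely $j_{\mathrm{HT}}(I) = I$ and
$j_{\mathrm{dR}}(I) = F^{-1}I$. The c-stack $\ZpSyn$ is their coequalizer: one
adjoins to $\ZpN$ a natural isomorphism $\iota\colon F^{-1}I \to I$ and
stackifies. The map $\ZpSyn \to \RingStk$ sends $M$ to $W/M$, and $\iota$ to
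the equivalence induced by $F$. A point of $A^\Syn$ is a point of $\ZpSyn$ with
an $A$-algebra structure on its ring stack; that is,
\begin{equation}\label{ASyn}
A^\Syn = \ZpSyn \times_{\RingStk} \AlgStk .
\end{equation}
\end{recollection}

\begin{construction}\label{coords}
Let $\xi \in W(R)$ be distinguished, and let $u,t \in R$ satisfy $ut = \xi_0$.
Put
\[ M(\xi,u,t) = (W \oplus \Gs)/\{(y,-uy) : y \in \Gs\},
   \qquad d(w,y) = \xi w + ty . \]
This is a filtered Cartier--Witt divisor $M$, with $M' = (F\xi\colon W \to W)$.
Every filtered Cartier--Witt divisor $M$ is locally of this form. Indeed, lift
a generator of $M'$ to a section $s$ of $M$, put $\xi = ds$, and let $u$ and
$t$ be the scalars by which $y \mapsto ys$ and $d$ act on $\Gs$.

As $M = M(\xi,u,t)$ is a $\Gs$-torsor over $F_*W$, it is affine, and $\cO(M)$
is a flat graded $\cO(F_*W)$-module whose fiber at the origin is $\cO(\Gs)$. By
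the graded Nakayama lemma, homogeneous lifts of the $\gamma_i(x_0)$ form a
basis of this module. Hence each $\cO(M)_i$ is finite free over $R$, and
$\cO(M)_1 \cong R$ with $t_M$ corresponding to $t$.

We call $M(\xi,u,t)$ \emph{standard} if $t$ lies in the Jacobson radical of
$R$.
\end{construction}

\begin{lemma}\label{standard}
Every point of $\ZpSyn$ is locally represented by a standard divisor. If $t$
lies in the Jacobson radical of $R$, then every cover of $R$ is refined by a
faithfully flat $R$-algebra whose Jacobson radical contains $t$.
\end{lemma}

\begin{proof}
Start with $M = M(\xi,u,t)$ and pass to the cover
$(1+tR)^{-1}R \times R[1/t]$. Over the first factor $M$ is standard. Over the
second, $\eta$ is an isomorphism, so $\iota\eta$ identifies $M$ with
$M' = M(F\xi,1,(F\xi)_0)$, which is standard because $(F\xi)_0$ is nilpotent.
For the second claim, let $S$ be faithfully flat over $R$. Then $(1+tS)^{-1}S$
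is flat over $R$ and has nonempty fiber at every closed point, so it is again
faithfully flat.
\end{proof}

The next lemma lists what we need to know about the monoid $\Mm(W/M)$.

\begin{lemma}\label{monoid}
Let $M = M(\xi,u,t)$ and $X = \Mm(W/M)$, and let $\tau\colon \Mm \to X$ be
induced by the Teichm\"uller map.
\begin{enumerate}
\item The stack $X$ has affine diagonal, and $\tau$ is surjective.
\item The function $t_M$ is nilpotent in the ring $\cO(M)$. There are a power
$q$ of $p$ and a monoid map $\nu\colon \pi_0X \to \Mm$ such that $\nu\tau$ and
$\tau\nu$ are the $q$th power maps of $\Mm$ and of $\pi_0X$.
\item Suppose that $R$ is a field. If $t = 0$, then $d$ has kernel $\Gs$ and
image $VW$, so that $\pi_0(W/M) = \Ga$ with $\tau(x) = x$. If $t \ne 0$, then
$\pi_0(W/M) \cong \Ga$ with $\tau(x) = x^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagonal is affine because $M$ is. For surjectivity, it is enough that
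\[ \Ao \times W \to W, \qquad (x,w) \mapsto [x] + \xi w \]
be faithfully flat. The source is flat over $R$, so this can be checked modulo
the nilpotent ideal $(p,\xi_0)$ \cite[Tag 06A5]{Stacks}. There $\xi = V(v)$
with $v$ a unit, and the map is $(x,w) \mapsto [x] + V(vFw)$. This is
$\mathrm{id} \times F$ followed by an isomorphism.

(2) On the cover $W \times \Gs$ of $M$ we have $t_M = \xi_0w_0 + ty_0$, which
is nilpotent since $y_0^k = k!\,\gamma_k(y_0)$. By \eqref{star}, applied in
$\cO(W \times M)$, the function $w \mapsto w_0^q$ is invariant under
translation by $M$ for large $q$. It thus descends to a monoid map $\nu$ with
$\nu\tau(x) = x^q$. The formula for $\tau\nu$ follows because $\tau$ is
surjective.

(3) Again $\xi = V(v)$ with $v$ a unit. If $t = 0$, then $d$ is the projection
$M \to F_*W$ followed by the isomorphism $w \mapsto V(vw)$ onto $VW$. If
$t \ne 0$, then $F$ identifies $W/M$ with $W/M'$, and $M' = M(F\xi,1,0)$.
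\end{proof}

We will recognize filtered Cartier--Witt divisors by the following criterion.
It has no flatness hypothesis.

\begin{proposition}\label{recognize}
An affine quasi-ideal $d\colon N \to W$ is a filtered Cartier--Witt divisor
provided that:
\begin{enumerate}
\item[(a)] each $\cO(N)_i$ is finitely generated, and there is an isomorphism
$\cO(N)_1 \cong R$ taking $t_N$ to an element $t$ of the Jacobson radical;
\item[(b)] over every field $\kappa$ over $R/t$, the group scheme $\ker d$ is
$\Mm$-equivariantly isomorphic to $\Gs$;
\item[(c)] locally, $N$ has a section $s$ with $ds$ distinguished.
\end{enumerate}
\end{proposition}

\begin{proof}
The conclusion is local, so by Lemma \ref{standard} we may assume that
$s \in N(R)$. Put $\xi = ds$. By Lemma \ref{exp}, the isomorphism in (a)
defines a linear map $e\colon \Gs \to N$ with $de(y) = ty$, and there is a
$u \in R$ with $ys = e(uy)$ for $y \in \Gs$. Applying $d$ gives $\xi_0 = ut$.
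We obtain a map of quasi-ideals
\[ f\colon M = M(\xi,u,t) \to N, \qquad (w,y) \mapsto ws + e(y). \]

Consider $f$ over the residue field of a maximal ideal. There $t = 0$, so $N$
maps into $VW$, while $M$ maps onto $VW$ with kernel $\Gs$ by Lemma
\ref{monoid}(3). On kernels, $f$ induces $e\colon \Gs \to \ker d \cong \Gs$.
This map is equivariant and nonzero, hence an isomorphism by Lemma \ref{exp}.
So $f$ is an isomorphism over every such field.

Thus $f^*\colon \cO(N)_i \to \cO(M)_i$ is a map from a finitely generated
module to a finite free one which is bijective modulo every maximal ideal. By
Nakayama's lemma it is surjective, hence split. Its kernel is then finitely
generated and zero modulo every maximal ideal, hence zero.
\end{proof}

\section{From monoids to rings}
\label{sec:monoid}

In this section we prove Theorem \ref{introW}. We fix a ring stack $\cR$ with
affine diagonal such that $p^n = 0$ in $\pi_0\cR$ for some $n \ge 1$, and we
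put
\[ \Rbar = \pi_0(\cR)/p, \qquad r = 2n . \]
Then $\cR$ is $1$-truncated, and every ring map $W \to \cR$ has affine kernel.
A bar over a map to $\cR$ denotes its composite with $\cR \to \Rbar$.

A ring stack is a product-preserving functor from affine spaces over $\ZZ$ to
stacks. Evaluating $\cR$ on $W_m$ therefore gives a ring stack $W_m(\cR)$ with
underlying stack $\cR^m$. The ghost, Frobenius and Teichm\"uller maps carry
over, together with the identities among them, naturally in $\cR$.

\begin{lemma}\label{ghost}
The ring map $\gh_r\colon W_{r+1}(\cR) \to \cR$ factors through a ring map
\[ \rho\colon W_{r+1}(\Rbar) \to \cR . \]
\end{lemma}

\begin{proof}
Multiplication $\cR^2 \to \cR$ is constant on both axes, so it is zero on
$\pi_1$ at the origin. A polynomial without constant term therefore acts on
$\pi_1$ at the origin through its linear part. The linear part of $\gh_n$ is
$p^nx_n$, and $p^n$ kills the $\pi_0\cR$-module $\pi_1\cR$. So the ring map
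$\gh_n\colon W_{n+1}(\cR) \to \cR$ kills the automorphisms of $0$, and by
translation those of every object.

A functor of groupoids which kills all automorphisms factors through the set of
isomorphism classes, uniquely up to unique isomorphism. This factorization is
functorial and compatible with products, so it respects ring structures. After
sheafifying, we find that $\gh_n$ factors through a ring map
$W_{n+1}(\pi_0\cR) \to \cR$.

The coordinates of $F$ have the form $x_j^p + pf_j$ with $f_j(0) = 0$. Hence,
for $i \ge 1$, it takes Witt vectors with coordinates divisible by $p^i$ to
Witt vectors with coordinates divisible by $p^{i+1}$. It follows that
$F^n\colon W_{r+1}(\pi_0\cR) \to W_{n+1}(\pi_0\cR)$ factors through
$W_{r+1}(\Rbar)$. Since $\gh_r = \gh_n F^n$, this proves the lemma.
\end{proof}

For any ring map $\theta\colon W \to \cR$, the identity $FV = p$ gives
\begin{equation}\label{modp}
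\bar\theta(F^jw) = \bar\theta([w_0])^{p^j} \qquad (j \ge 1).
\end{equation}
In particular, $x \mapsto \bar\theta([x])^p$ is additive.

\begin{proposition}\label{unique}
The anima $\Map(W,\cR)$ is a set. Two elements $\theta_1,\theta_2$ are equal as
soon as $\bar\theta_1([x])^q = \bar\theta_2([x])^q$ as maps $\Mm \to \Rbar$,
for some power $q$ of $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{frob}, precomposition with $F$ is a monomorphism from
$\Map(W,\cR)$ to itself. Naturally in $\theta$, we have
\[ \theta F^r = \theta \circ \gh_r \circ \Delta
   \simeq \gh_r \circ W_{r+1}(\theta) \circ \Delta
   \simeq \rho \circ W_{r+1}(\bar\theta) \circ \Delta . \]
So the monomorphism $\theta \mapsto \theta F^r$ factors through the set of ring
maps $W \to \Rbar$. Thus $\Map(W,\cR)$ is a set, and $\bar\theta$ determines
$\theta$. Under the stated hypothesis, \eqref{modp} gives
$\bar\theta_1F^j = \bar\theta_2F^j$ for large $j$. Hence
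$\theta_1F^j = \theta_2F^j$, and so $\theta_1 = \theta_2$.
\end{proof}

For existence, we record how much of a kernel is visible from the
multiplication.

\begin{construction}\label{Z}
Let $\tau\colon \Mm \to X$ be a map to a monoid stack with affine diagonal. Let
$Z_\tau$ be the affine scheme over $\Ao = \Spec R[x_0]$ of pairs
$(x,\ \tau(0) \simeq \tau(x))$. It is a subscheme of the monoid scheme
$\Mm \times_X \Mm$, stable under multiplication by the diagonal $\Mm$, so
$\cO(Z_\tau)$ is a graded $R[x_0]$-algebra. The fiber $G_\tau$ of $Z_\tau$ over
$0$ is the automorphism group of $\tau(0)$, an $\Mm$-equivariant group scheme.

Suppose that $X = \Mm(\cR)$ and that $\tau \simeq \theta \circ [-]$ as monoid
maps, where $\theta\colon W \to \cR$ is a ring map; we then say that $\theta$
\emph{extends} $\tau$. Let $d\colon N \to W$ be its kernel. Then $Z_\tau$ is
the pullback of $N$ along the Teichm\"uller map, so we have isomorphisms
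\begin{equation}\label{ZN}
\cO(Z_\tau) \cong \cO(N)/(x_1,x_2,\dots), \qquad G_\tau \cong \ker d
\end{equation}
of graded $R[x_0]$-algebras and of equivariant group schemes, respectively.
(Composition and addition of automorphisms of $0$ agree by Eckmann--Hilton.)
In particular, $\cO(Z_\tau)$ and $\cO(N)$ agree in weights $0$ and $1$.
\end{construction}

\begin{proposition}\label{exist}
A monoid map $\tau\colon \Mm \to \Mm(\cR)$ extends to a ring map $W \to \cR$ if
and only if $\sigma(x) = \bar\tau(x)^q$ is additive for some power $q$ of $p$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{modp}. Conversely, suppose that
$\sigma\colon \Ga \to \Rbar$ is additive, hence a ring map. The ring map
\[ W \to W_{r+1}(\Ga) \xrightarrow{W_{r+1}(\sigma)} W_{r+1}(\Rbar)
   \xrightarrow{\ \rho\ } \cR \]
restricts on $\Mm$ to the monoid map
$x \mapsto \gh_r([\tau(x^q)]) \simeq \tau(x^{qp^r})$. So it suffices to show,
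for an arbitrary monoid map $\tau$, that if $\tau_p(x) = \tau(x^p)$ extends,
then so does $\tau$.

Let $\theta$ extend $\tau_p$, with kernel $N$. The scheme $Z_{\tau_p}$ is the
pullback of $Z_\tau$ along the $p$th power map of $\Ao$. Thus
\[ \cO(Z_{\tau_p}) = \bigoplus_{0 \le i < p} x_0^i\,\cO(Z_\tau), \]
where the weights of $\cO(Z_\tau)$ have been multiplied by $p$. Multiplication
by $x_0$ is therefore a bijection from weight $0$ to weight $1$. By \eqref{ZN},
this says that $t_N$ is a basis of $\cO(N)_1$. Lemma \ref{frob} now gives
$\theta \simeq \theta'F$, so that $\theta'([x^p]) \simeq \tau(x^p)$ as monoid
maps.

It remains to descend this isomorphism along $x \mapsto x^p$. Let $P \to \Mm$
be the affine monoid scheme of pairs $(x,\ \theta'([x]) \simeq \tau(x))$. Our
isomorphism is a monoid map $\alpha\colon \Mm \to P$ lifting the $p$th power
map. The fiber of $P$ over $1$ is the automorphism group of $1 \in \cR$, which
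by translation is isomorphic to the affine $W$-module scheme
$\ker(N \to W)$. So $\alpha$ is trivial on $\mu_p$ by Lemma \ref{mup}. Hence
$\alpha(x) = \alpha(y)$ over $R[x,y]/(x^p-y^p)$ after inverting $x$. As $x$ is
a nonzerodivisor in this ring and $P$ is affine, the equality holds before
inverting $x$. By faithfully flat descent, $\alpha$ comes from a section of
$P \to \Mm$, which is again a monoid map. Thus $\theta'$ extends $\tau$.
\end{proof}

\section{The main result}
\label{sec:main}

We first check that Section \ref{sec:monoid} applies to every ring structure on
the monoids of Section \ref{sec:prism}.

\begin{proposition}\label{automatic}
In the notation of Lemma \ref{monoid}, let $\cR$ be any ring stack with
$\Mm(\cR) = X$. Then the element $p \in (\pi_0\cR)(R)$ and its image
$\nu(p) \in R$ are nilpotent, and $\tau$ extends to a ring map $W \to \cR$.
\end{proposition}

\begin{proof}
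The zero of $\pi_0\cR$ is its absorbing element $\tau(0)$. Over a field,
$\pi_0\cR$ is a ring structure on $\Mm$ by Lemma \ref{monoid}(3). Its addition
law is a polynomial which is homogeneous of degree $1$ by distributivity and
has $0$ as unit, so it is $x+y$. Hence, over a field, $p = 0$ in $\pi_0\cR$ and
$\tau$ is additive on $\pi_0$.

Over $R$, it follows that $\nu(p) \in R$ and
$\nu(\tau(x)+\tau(y)) - \nu(\tau(x+y)) \in R[x,y]$ are nilpotent. Apply
\eqref{star} and then $\tau$. For a large power $Q$ of $p$ we get
\[ p^Q = 0, \qquad (\tau(x)+\tau(y))^Q = \tau(x+y)^Q
   \qquad\text{in } \pi_0\cR . \]
So $\tau(x)^Q$ is additive modulo $p$, and Proposition \ref{exist} applies.
\end{proof}

For a filtered Cartier--Witt divisor $M$, consider the morphism
$\Phi = \iota\eta\colon M \to M'$ of $\ZpSyn$. It is natural for morphisms of
$\ZpN$, and its image $W/M \to W/M'$ is induced by $F$. For $M = F^{-1}I$ we
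have $M' = I$ and $\Phi = \iota$. We write $\Phi^k\colon M \to M^{(k)}$ for the
$k$th iterate.

\begin{proposition}\label{maps}
Let $M_1$ and $M_2$ be filtered Cartier--Witt divisors over $R \neq 0$, with
$M_2$ standard. Then $\Map(W/M_1,W/M_2)$ is a set. On each piece of a finite
open partition of $\Spec R$, a given element is induced by $g\Phi^k$ for a
unique $k \ge 0$ and a unique map of quasi-ideals $g\colon M_1^{(k)} \to M_2$.
\end{proposition}

\begin{proof}
Let $\pi\colon W \to W/M_2$ be the projection, and take $\tau$, $\nu$ and $q$
as in Lemma \ref{monoid} for $M_2$. By Proposition \ref{automatic}, we may apply
Proposition \ref{unique} to $W/M_2$. Let $\theta$ be an element of the set
$\Map(W,W/M_2)$.

The polynomial $\nu(\theta([x]))$ is a monoid endomorphism of $\Mm$, so its
coefficients are orthogonal idempotents with sum $1$. After partitioning
$\Spec R$, it equals $x^m$. At a closed point we have $t = 0$, so
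$\pi_0(W/M_2) = \Ga$ and $\nu$ is the $q$th power map. There $\theta([x])$ is a
monomial whose $p$th power is additive by \eqref{modp}, so it is $x^{p^k}$ for
some $k \ge 0$. Thus $m = qp^k$. Applying $\tau$ gives
$\theta([x])^q = \pi(F^k[x])^q$ in $\pi_0(W/M_2)$, whence $\theta = \pi F^k$ by
Proposition \ref{unique}. The integer $k$ is unique, as $m = qp^k$.

By Recollection \ref{quasi}, the fiber of
$\Map(W/M_1,W/M_2) \to \Map(W,W/M_2)$ over $\theta$ is the set
$\Hom(M_1,\ker\theta)$. For $\theta = \pi F^k$, this is
$\Hom(M_1,F^{-k}M_2) = \Hom(M_1^{(k)},M_2)$ by \eqref{adj}. Under this
bijection, $g$ corresponds to the map induced by $g\Phi^k$.
\end{proof}

\begin{theorem}[Lahoti--Manam]\label{main}
Let $A$ be a ring. The map of c-stacks $A^\Syn \to \AlgStk$ is fully faithful.
For an $A$-algebra stack $\cR$ over a $p$-nilpotent ring $R$, the following
conditions are equivalent.
\begin{enumerate}
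\item $\cR$ lies in the essential image of $A^\Syn(R)$.
\item Locally, $\cR \simeq W/N$ as a ring stack, where $N$ is a flat affine
quasi-ideal whose reduction modulo some nilpotent ideal is $F^{-k}M$, for some
$k \ge 0$ and some filtered Cartier--Witt divisor $M$.
\item Locally, $\Mm(\cR)$ is equivalent to the monoid stack of a point of
$\ZpSyn$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{ASyn}, we may take $A = \ZZ$.

\emph{Full faithfulness.} Morphisms between two given objects form sheaves on
both sides. It is therefore enough to check locally that a map between the ring
stacks has no nontrivial automorphisms, that it lifts to $\ZpSyn$, and that any
two lifts agree. By Lemma \ref{standard}, we may assume that the objects are
divisors $M_1$ and $M_2$ over $R \ne 0$ with $M_2$ standard. Proposition
\ref{maps} gives the first two claims.

For the third we may assume in addition, by the second part of Lemma
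\ref{standard}, that both lifts are composites of morphisms of $\ZpN$ and of
maps $\iota^{\pm1}$. By the uniqueness in Proposition \ref{maps}, it suffices
to write each such composite ending at $M_2$ in the form $g\Phi^k$. We induct
on its length. The form $g\Phi^k$ is preserved by precomposition with a
morphism of $\ZpN$, since $\Phi$ is natural, and by precomposition with
$\iota = \Phi$. If we precompose with $\iota^{-1}$, then the source of
$g\Phi^k$ is some $F^{-1}I$. In this case $k \ge 1$: a map of quasi-ideals
$F^{-1}I \to M_2$ would pull $t_{M_2}$ back to a basis by Lemma \ref{frob},
whereas $t$ is not a unit. So $g\Phi^k\iota^{-1} = g\Phi^{k-1}$, as required.

Since $\ZpSyn$ is a stack, full faithfulness makes condition (1) local. It
clearly implies (2) and (3).

\emph{(3) implies (1).} By Lemma \ref{standard}, we may assume that
$\Mm(\cR) = \Mm(W/M)$ with $M$ standard. Proposition \ref{automatic} extends
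$\tau$ to a ring map $\theta\colon W \to \cR$, which is surjective because
$\tau$ is. So $\cR \simeq W/N$ for the affine quasi-ideal $N = \ker\theta$. We
check the hypotheses of Proposition \ref{recognize}.

Applying \eqref{ZN} to both ring structures gives
\[ \cO(N)/(x_1,x_2,\dots) \cong \cO(M)/(x_1,x_2,\dots), \qquad
   \ker(N \to W) \cong \ker(M \to W). \]
The first isomorphism shows, by induction on $i$, that $\cO(N)_i$ is finitely
generated. It also identifies $(\cO(N)_1,t_N)$ with $(\cO(M)_1,t_M)$. This
proves (a). The second isomorphism and Lemma \ref{monoid}(3) prove (b). For
(c), surjectivity of $\tau$ provides locally an element $a$ with $\tau(a) = p$
in $\pi_0\cR$. Then $p - [a]$ lies locally in the image of $N$. As
$a^q = \nu(p)$ is nilpotent, $p - [a]$ reduces to $p = V(1)$ modulo the
nilradical, and so it is distinguished.

\emph{(2) implies (1).} Assume that $\cR = W/N$, and let $J$ be the nilpotent
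ideal. Each $\cO(N)_i$ is flat, so any lift of a basis modulo $J$ is a basis.
Hence, if the reduction of $N$ has the form $F^{-1}K$, Lemma \ref{frob} shows
that $N = F^{-1}\widetilde K$ for a flat affine lift $\widetilde K$ of $K$. We
may then replace $N$ by $\widetilde K$ without changing $\cR$. This reduces us
to $k = 0$.

By Construction \ref{coords}, each $\cO(N)_i$ is now finite locally free, of
rank $1$ for $i = 1$. Zariski locally, identify $t_N$ with an element
$t \in R$, and pass to the cover $(1+tR)^{-1}R \times R[1/t]$. Over the second
factor $M = F^{-1}M'$, and one more replacement makes $t$ nilpotent. So we may
assume hypothesis (a) of Proposition \ref{recognize}. Hypothesis (b) concerns
only $M$, and follows from Lemma \ref{monoid}(3). For (c), consider the flat
$R$-algebra $S = \cO(N)[1/x_1]$. It is faithfully flat, because $M$ locally has
a section with distinguished image. The tautological section of $N$ over $S$
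has distinguished image, because $t_N$ is nilpotent in $\cO(N)$ by Lemma
\ref{monoid}(2).
\end{proof}

\begin{remark}
In \cite[\S 1.7]{LM}, condition (2) asks that the nilpotent ideal be finitely
generated and that the reduction of $N$ be a polyfiltered Cartier--Witt
divisor. By definition, these include the filtered Cartier--Witt divisors and
are Zariski locally of the form $F^{-k}M$. That condition is thus implied by
(1) and implies (2), so Theorem \ref{main} contains the full statement given
there.
\end{remark}

\end{document}
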